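\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathbb F}
\numberwithin{equation}{section}
\title{Sharp Thresholds for Rainbow Cycles in Eulerian Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A properly edge-colored graph on $n$ vertices has a rainbow cycle once its
average degree is $C\log n\log\log n$. When the edges are oriented, this
theorem gives no control over how often the cycle changes direction.

We determine the cost of such control. In a properly colored Eulerian
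digraph, the minimum degree that forces a rainbow cycle made of at most
$2b$ directed paths, each of length at most $k$, is
\[
 \Theta_{b,k}\bigl(n^{1/(b\log_2(2k))}\bigr)
\]
whenever $k$ is a power of two. With no restriction on length, it is
$2^{\Theta(\sqrt{(\log n)/b})}$ for every $b\le\log n/(\log\log n)^2$. In
particular, polylogarithmic degree does not force a rainbow cycle formed
by two directed paths, so the direct analogue of the rainbow cycle theorem
is false.

The upper bounds come from a trace estimate in which a repeated color
costs a factor of the degree and half of a path. The lower bounds come
from an explicit digraph that records edge colors according to the ruler
sequence.
\end{abstract}

\section{Introduction}

Rainbow Tur\'an problems ask how dense a properly edge-colored graph must
be before it contains a given subgraph with all its colors distinct.
Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV} began their
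systematic study, motivated in part by additive equations whose unknowns
must be distinct. The subject now has applications in coding
theory~\cite{AG} and in nonabelian additive combinatorics~\cite{ABSZZ}.

Cycles are the central case, and for them the rainbow requirement turns
out to be cheap. The average degree that forces a rainbow cycle of length
$2b$ is $\Theta_b(n^{1/b})$~\cite{KMSV,Janzer}, the order of the classical
upper bound for uncolored cycles. The degree that forces a rainbow cycle
of some length lies between $\log_2 n$ and
$C\log n\log\log n$~\cite{KMSV,ABSZZ}.

Many of the motivating examples are directed. In a Cayley digraph, a
directed rainbow path is a product of distinct generators with no
inverses. A rainbow \emph{directed cycle} cannot be forced at any degree
below $c\sqrt n$, as a blow-up of a long directed cycle shows. The natural
question is therefore how few changes of direction can be guaranteed. Its
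first case asks for two directed paths with the same ends and all colors
distinct, which in a group is an equation
\begin{equation}\label{eq:products}
 x_1\cdots x_t=y_1\cdots y_t\qquad\text{in $2t$ distinct elements.}
\end{equation}
In an abelian group of order $n$, the pigeonhole principle solves
\eqref{eq:products} in any set of $C\log n$ elements. In an uncolored
digraph, outdegree above $n^{1/k}$ gives two walks of length $k$ with the
same ends. These facts and the undirected theory suggest the thresholds
\begin{equation}\label{eq:guess}
 n^{1/k}\ \text{ for paths of length at most $k$},\qquad
 \operatorname{polylog}n\ \text{ for paths of any length}.
\end{equation}

We show that both guesses fail. For $k$ a power of two the first threshold
is $n^{1/\log_2(2k)}$, and the second is $2^{\Theta(\sqrt{\log n})}$. We
also determine the whole trade-off between the degree and the number of
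changes of direction. We have not found this question stated in print. Our
results do not narrow the $\log\log n$ gap in the undirected problem.

\subsection{Why orientation matters}

A closed walk in an undirected graph can be cut and reflected at any
vertex. The counting proofs of the rainbow cycle theorems use this to
compare walks that repeat a color with walks that are two steps shorter.
They gain a factor of the degree $d$ for each unit of length.

A directed path can be reflected only at its ends. If the repeated color
sits in its middle, only half of the path survives the comparison. The
factor $d$ is then gained once per \emph{doubling} of the length.

This loss is real. A directed path must pass through consecutive levels of
a layered digraph, and it cannot avoid a level by turning back. The
digraph can therefore record the color used at one particular level. The
ruler sequence marks a distinguished level in every interval while using
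only one register per scale. Two paths with the same ends are then forced
to use the same color at that level.

\subsection{Contributions}

Formal statements are in Section~\ref{sec:results}.
\begin{enumerate}
\item \emph{Exact exponents} (Theorem~\ref{thm:fixed}). For cycles made of
at most $2b$ directed paths of length at most $k=2^{m-1}$, the threshold
is $n^{1/(bm)}$ up to a factor $O(b^2k)$.
\item \emph{Unrestricted length} (Theorem~\ref{thm:free} and
Corollary~\ref{cor:sources}). Degree $d\ge(\log n)^{2+\varepsilon}$ forces
a rainbow cycle with $O_\varepsilon(1+\log n/\log^2d)$ changes of
direction, and this is optimal up to the constant.
\item \emph{Permutations and groups} (Theorem~\ref{thm:perm}). When every
color is a permutation, we improve the constant in the exponent. This
gives a bound for \eqref{eq:products} in every finite group.
\end{enumerate}

\subsection{Related work}

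\paragraph{Undirected rainbow cycles.}
Das, Lee, and Sudakov~\cite{DLS} proved that average degree
$\exp((\log n)^{1/2+o(1)})$ forces a rainbow cycle. Janzer~\cite{Janzer}
reduced this to a polylogarithm by counting closed walks. Further
improvements~\cite{Tomon,JS,KLLT} led to the bound of Alon, Buci\'c,
Sauermann, Zakharov, and Zamir~\cite{ABSZZ}, of which Lin~\cite{Lin}
recently gave a short proof. Our upper bound follows Janzer's plan of
bounding the walks that repeat a color, with degree weights as
in~\cite{JS,KLLT}. The row and column estimate for a pair of steps is
familiar from Buchholz's proof of the operator Khintchine
inequality~\cite{Buchholz}.

\paragraph{Directed problems.}
Work on rainbow subgraphs of digraphs has concentrated on long paths and
cycles, largely because of Graham's rearrangement
conjecture~\cite{BPS,BFMPY,Wilson,KW}. Byrne and Tait~\cite{BT} study the
uncolored problem of forcing two directed paths with common ends, and its
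connection with nonabelian Sidon sets.

\paragraph{Constructions.}
The idea of forcing two solutions to agree in one position appears in
Ruzsa's work on symmetric linear equations~\cite{Ruzsa}.
Timmons~\cite{Timmons} studies a nonabelian form of this condition. The
ruler sequence is the standard conflict-free coloring of
intervals~\cite{ELRS}. Our registers hold BCH syndromes~\cite{MS}, which
play the role of the $B_b$-sets in the lower bound of~\cite{KMSV}.

\subsection{Guide to the paper}

Section~\ref{sec:results} states the results and
Section~\ref{sec:overview} outlines the proofs. After the preliminaries of
Section~\ref{sec:prelim}, the upper bound (Section~\ref{sec:trace}) and
the construction (Section~\ref{sec:lower}) can be read independently.
Section~\ref{sec:perm} treats permutations.

\section{Setting and main results}\label{sec:results}

Logarithms are to base two. Digraphs are finite and may have loops and
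parallel edges. An edge-coloring is \emph{proper} if distinct edges with a
common tail, or with a common head, have distinct colors. A digraph is
\emph{Eulerian} if every vertex $v$ has equal indegree and outdegree,
written $d(v)$. We do not require connectivity. A set of edges is
\emph{rainbow} if its colors are distinct.

\begin{definition}
A \emph{cycle} is a cycle of the underlying undirected multigraph. A
\emph{segment} is a run of consecutive edges that all point the same way
around it. A \emph{$(b,k)$-cycle} is a cycle that can be split into at most
$2b$ segments, each with at most $k$ edges. We allow $k=\infty$.

Let $d_{b,k}(n)$ be the largest minimum degree of a properly colored
Eulerian digraph on at most $n$ vertices with no rainbow $(b,k)$-cycle.
\end{definition}

A \emph{source} of a cycle is a vertex at which both cycle edges point
outward. The $(b,\infty)$-cycles are exactly the cycles with at most $b$
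sources. The $(b,1)$-cycles are all cycles of length at most $2b$, so $k=1$
is the undirected problem.

\begin{theorem}[Bounded length]\label{thm:fixed}
For all integers $n,b,m\ge1$ and $k=2^{m-1}$,
\[
 \Bigl\lfloor\tfrac1{16}\,n^{1/(bm)}\Bigr\rfloor
 \ \le\ d_{b,k}(n)\ \le\ 4b^2k\,n^{1/(bm)}.
\]
\end{theorem}

\begin{theorem}[Unrestricted length]\label{thm:free}
Let $L=(\log n)/b$ and assume $L\ge9$. Then
\[
 \sqrt L-4\ \le\ \log d_{b,\infty}(n)\ \le\ 2\sqrt L+2\log b+2.
\]
Hence $\log d_{b,\infty}(n)=\Theta(\sqrt L)$ for large $n$, uniformly in
$b\le\log n/(\log\log n)^2$.
\end{theorem}

\begin{corollary}[Number of sources]\label{cor:sources}
Fix $\varepsilon>0$, let $n$ be large, and let
$d\ge(\log n)^{2+\varepsilon}$. Every properly colored Eulerian digraph on
at most $n$ vertices with minimum degree at least $d$ has a rainbow cycle
with at most $\lceil C_\varepsilon\log n/(\log d)^2\rceil$ sources.
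Conversely, for $1\le b\le\log n/(\log d+4)^2$, some such digraph has no
rainbow cycle with at most $b$ sources.
\end{corollary}

For permutations $g_1,\dots,g_d$ of a set, a word $w$ in the letters
$1,\dots,d$ sends a point $x$ to a point $xw$. A \emph{collision} is a
point $x$ together with two nonempty words $w,w'$ such that $xw=xw'$ and
no letter occurs twice in $ww'$.

\begin{theorem}[Permutations]\label{thm:perm}
There is an absolute constant $C$ such that, for $n\ge2^9$:
\begin{enumerate}
\item Any $d>C\sqrt{\log n}\;2^{\sqrt{2\log n}}$ permutations of $n$ points
have a collision with $|w|=|w'|$. In particular, every set of that many
elements in a group of order $n$ contains a solution of
\eqref{eq:products}.
\item There are at least $2^{\sqrt{\log n}-4}$ permutations of at most $n$
points with no collision.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
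\toprule
Rainbow cycle sought & Threshold degree & Source\\
\midrule
length at most $2b$, any orientation & $\Theta_b(n^{1/b})$
 & \cite{KMSV,Janzer}; the case $k=1$\\
any length, any orientation & $\log n$ to $\log n\log\log n$
 & \cite{KMSV,ABSZZ}\\
$2b$ segments of length at most $2^{m-1}$ & $\Theta_{b,m}(n^{1/(bm)})$
 & Theorem~\ref{thm:fixed}\\
at most $b$ sources, $b\le\log n/(\log\log n)^2$
 & $2^{\Theta(\sqrt{(\log n)/b})}$ & Theorem~\ref{thm:free}\\
\bottomrule
\end{tabular}
\caption{Degree thresholds in properly colored Eulerian digraphs.}
\end{table}

\begin{remark}[What is sharp]
Theorem~\ref{thm:fixed} gives the order of magnitude for fixed $b$ and $k$.
Theorem~\ref{thm:free} gives the order of magnitude of the
\emph{logarithm} of the threshold, and leaves its leading constant
between $1$ and $2$. The lower bounds hold in the most restrictive
setting: the examples are regular, their underlying graphs are simple, and
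their colorings are proper in the undirected sense.
\end{remark}

\section{Outline of the proofs}\label{sec:overview}

\subsection{The trace count}

Let $P$ be the degree-normalized adjacency matrix, and let $a_t$ be the
Schatten $2b$-norm of $P^t$. Then $a_t^{2b}$ is a weighted count of closed
walks that take $t$ steps forward and $t$ steps backward, $b$ times over.
It starts at $a_0^{2b}=n$ and never falls below $1$.

If there is no rainbow cycle, every such walk has two steps of the same
color. Summing over that color costs a factor $1/d$. The two steps cut
their paths into pieces, and we keep the longest piece of each. In the main
case this gives $a_t^2\lesssim(b^2t^2/d)\,a_{t/2}^2$. Iterating from $t=k$
down to $t=0$ gains $m$ such factors.

\subsection{The ruler digraph}

The vertices carry a level and $m$ registers. An edge leaving level $\ell$
adds a code for its color to the register indexed by the $2$-adic
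valuation of $\ell$. Consider the highest register that a cycle touches.
Each segment writes to it at most once, so it is written at most $2b$
times in all. The codes are chosen so that these writes cannot cancel
unless a color repeats. Each register has about $d^b$ states, which matches
the trace count.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zigzag walks}

A \emph{$(b,t)$-zigzag} is a closed walk made of $2b$ consecutive blocks of
$t$ steps. Odd-numbered blocks follow edges forward and even-numbered
blocks follow them backward.

\begin{lemma}\label{lem:extract}
Suppose a nonempty closed walk consists of at most $2b$ blocks, each
following at most $k$ edges in one direction, and all its steps have
distinct colors. Then the digraph has a rainbow $(b,k)$-cycle.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_s=v_0$ be the vertices of the walk. Choose $i<j$ with
$v_i=v_j$ and $j-i$ minimal. The edges between these two visits are
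distinct, so they form a cycle. Their intersections with the blocks give
the required segments.
\end{proof}

\subsection{Schatten norms}

Write $\|X\|_p$ for the Schatten $p$-norm, so that $\|X\|_\infty$ is the
operator norm. We use H\"older's inequality for these norms and the
following standard interpolation fact.

\begin{lemma}\label{lem:interp}
A linear map $\Phi$ on square matrices that is a contraction for
$\|\cdot\|_1$ and $\|\cdot\|_\infty$ is a contraction for every
$\|\cdot\|_p$.
\end{lemma}
\begin{proof}
The sum of the $j$ largest singular values of $X$ equals
$\min\{\|Y\|_1+j\|Z\|_\infty:X=Y+Z\}$. Hence $\Phi$ increases none of these
sums, and the Fan dominance theorem applies. Both facts are
in~\cite[Section~IV.2]{Bhatia}.
\end{proof}

\subsection{Codes for the colors}

\begin{lemma}\label{lem:bch}
For all $b,d\ge1$ there is an $\F_2$-vector space $\Gamma$ with
$|\Gamma|\le(4d)^b$ that contains $2d$ vectors, no nonempty set of at most
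$2b$ of which sums to zero.
\end{lemma}
\begin{proof}
This is the BCH construction~\cite{MS}. Choose $s$ with $2d<2^s\le4d$ and
put $\Gamma=\F_{2^s}^b$. To each of $2d$ distinct nonzero
$\xi\in\F_{2^s}$ assign the vector $(\xi,\xi^3,\dots,\xi^{2b-1})$. If the
vectors of a set $S$ sum to zero, then squaring gives
$\sum_{\xi\in S}\xi^i=0$ for all $1\le i\le2b$. For $1\le|S|\le2b$ this
contradicts the nonvanishing of the Vandermonde determinant.
\end{proof}

\subsection{Spread distributions}

A random set $W$ is \emph{$R$-spread} if $\Pr[S\subseteq W]\le R^{-|S|}$
for every $S$. The following consequence of the spread lemma is used only
in Section~\ref{sec:perm}.

\begin{theorem}[\cite{ALWZ,FKNP}]\label{thm:spread}
There is an absolute constant $K\ge1$ such that every $R$-spread random
$t$-element set with $t\ge1$ and $R\ge K\log(2t)$ has two disjoint sets in
its support.
\end{theorem}

\section{Trace bounds for the normalized adjacency matrix}\label{sec:trace}

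Fix $b\ge1$ and a properly colored Eulerian digraph on $n$ vertices with
minimum degree $d\ge1$. Let $A_c$ be the adjacency matrix of the edges of
color $c$, and let $D$ be the diagonal matrix of degrees. Put
\[
 P_c=D^{-1/2}A_cD^{-1/2},\qquad P=\sum_cP_c,\qquad a_t=\|P^t\|_{2b}.
\]

\subsection{The normalization}

\begin{lemma}\label{lem:normal}
We have $\|P\|_\infty\le1$ and
$n^{1/(2b)}=a_0\ge a_1\ge a_2\ge\dots\ge1$. Moreover,
\begin{equation}\label{eq:rowcol}
 \sum_cP_cP_c^\T\preceq\frac1d\,I,\qquad
 \sum_cP_c^\T P_c\preceq\frac1d\,I.
\end{equation}
\end{lemma}
\begin{proof}
For real vectors $f$ and $g$, the Eulerian condition gives
\[
 |f^\T Pg|\le\sum_{u\to v}\frac12
 \left(\frac{f(u)^2}{d(u)}+\frac{g(v)^2}{d(v)}\right)
 =\frac{\|f\|^2+\|g\|^2}2.
\]
So $\|P\|_\infty\le1$, and $a_t$ is nonincreasing. Since $P$ fixes
$D^{1/2}\mathbf1$, we have $a_t\ge\|P^t\|_\infty\ge1$.

Edges with a common head have distinct colors, so $\sum_cP_cP_c^\T$ is
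diagonal. Its entry at $u$ is $\sum_{u\to v}1/(d(u)d(v))\le1/d$. The second
inequality in \eqref{eq:rowcol} follows by reversing the edges.
\end{proof}

\subsection{The cost of a repeated color}

\begin{lemma}\label{lem:pair}
Let each of $(Q_c)_c$ and $(R_c)_c$ be the family $(P_c)_c$ or the family
$(P_c^\T)_c$. For all matrices $X,Y$ and all conjugate exponents
$p,p'\in[1,\infty]$,
\[
 \Bigl|\sum_c\Tr(Q_cXR_cY)\Bigr|\le\frac1d\,\|X\|_p\|Y\|_{p'}.
\]
\end{lemma}
\begin{proof}
The matrix $\Psi(X)=\sum_cQ_cXR_c$ is the product of the block row
$(Q_c)_c$, the matrix $I\otimes X$, and the block column $(R_c)_c$. By
\eqref{eq:rowcol},
\[
 \|\Psi(X)\|_\infty
 \le\Bigl\|\sum_cQ_cQ_c^\T\Bigr\|_\infty^{1/2}\,\|X\|_\infty\,
    \Bigl\|\sum_cR_c^\T R_c\Bigr\|_\infty^{1/2}
 \le\frac1d\|X\|_\infty.
\]
The map $Y\mapsto\sum_cR_cYQ_c$ has the same form and is adjoint to $\Psi$
under the trace pairing. Hence $\|\Psi(X)\|_1\le\|X\|_1/d$ as well. Apply
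Lemma~\ref{lem:interp} to $d\Psi$, and then H\"older's inequality to
$\Tr(\Psi(X)Y)$.
\end{proof}

\subsection{The halving inequality}

\begin{proposition}\label{prop:halve}
Let $t\ge1$ and $\theta=2b^2t^2/d$. If every $(b,t)$-zigzag has two steps
of the same color, then
\[
 a_t^2\le\theta\,a_{\lfloor t/2\rfloor}^2
 \qquad\text{or}\qquad
 t\ge2\ \text{ and }\ a_t^2\le\theta^2a_{\lfloor t/3\rfloor}^2.
\]
\end{proposition}
\begin{proof}
The quantity $a_t^{2b}=\Tr\bigl(P^t(P^\T)^t\bigr)^b$ is the trace of a
product of $2bt$ factors, arranged in $2b$ blocks. Expanding it gives a sum
of positive weights over all $(b,t)$-zigzags. For $1\le i<j\le2bt$, let
$T_{ij}$ be the total weight of the zigzags whose $i$th and $j$th steps
have the same color. The hypothesis gives
\begin{equation}\label{eq:union}
 a_t^{2b}\le\sum_{i<j}T_{ij}.
\end{equation}
By cyclicity of the trace, $T_{ij}=\sum_c\Tr(Q_cXR_cY)$ as in
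Lemma~\ref{lem:pair}. Here $X$ is the product of the factors strictly
between positions $i$ and $j$. The matrix $Y$ is the product of the factors
after $j$ followed by those before $i$.

Removing positions $i$ and $j$ cuts the blocks into pieces, each a power of
$P$ or of $P^\T$. A piece may be empty, and an uncut block is a single
piece. Mark a longest piece in every block. Exactly $2b$ pieces are marked;
say $s$ of them lie in $X$. Apply Lemma~\ref{lem:pair} with $p=2b/s$ and
$p'=2b/(2b-s)$, reading division by zero as $\infty$. Then apply H\"older's
inequality to $X$ and to $Y$, giving exponent $2b$ to the marked pieces and
$\infty$ to the others. Unmarked pieces have operator norm at most one, so
\[
 T_{ij}\le\frac1d\prod_{\text{marked pieces}}a_{\text{length of the piece}}.
\]

Suppose $i$ and $j$ lie in different blocks. Each of these two blocks is
cut into two pieces of total length $t-1$, so its marked piece has length
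at least $\lfloor t/2\rfloor$. Therefore
\[
 T_{ij}\le\tfrac1d\,a_{\lfloor t/2\rfloor}^2\,a_t^{2b-2}.
\]
Suppose instead that they lie in one block, which requires $t\ge2$. That
block is cut into three pieces of total length $t-2$, so its marked piece
has length at least $\lfloor t/3\rfloor$. Therefore
\[
 T_{ij}\le\tfrac1d\,a_{\lfloor t/3\rfloor}\,a_t^{2b-1}.
\]
The sum in \eqref{eq:union} has at most $2b^2t^2$ terms. Bounding each by
the largest and dividing by the appropriate power of $a_t$ gives one of the
two alternatives.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fixed}]
Suppose there is no rainbow $(b,k)$-cycle, where $k=2^{m-1}$. By
Lemma~\ref{lem:extract}, Proposition~\ref{prop:halve} applies for every
$t\le k$. For $0\le j<m$ put $u_j=a_{2^j}^2$ and $\theta_j=2b^24^j/d$, and
put $u_{-1}=a_0^2=n^{1/b}$. Since $a_t$ is nonincreasing and
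$\lfloor t/3\rfloor\ge\lfloor t/4\rfloor$, for each $j$ we have
\[
 u_j\le\theta_ju_{j-1}
 \qquad\text{or}\qquad
 j\ge1\ \text{ and }\ u_j\le\theta_j^2u_{j-2}.
\]
Now $\theta_j^2=(2\theta_j)(2\theta_{j-1})$, so induction gives
$u_j\le n^{1/b}\prod_{i=0}^j2\theta_i$. Taking $j=m-1$,
\[
 1\le u_{m-1}\le n^{1/b}\Bigl(\frac{4b^2}d\Bigr)^m2^{m(m-1)}.
\]
This rearranges to $d\le4b^2k\,n^{1/(bm)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:free}]
For every $m$ we have $d_{b,\infty}(n)\le d_{b,2^{m-1}}(n)$. Hence
\[
 \log d_{b,\infty}(n)\le2+2\log b+(m-1)+L/m.
\]
Take $m=\lceil\sqrt L\rceil$.
\end{proof}

\section{Matching constructions}\label{sec:lower}

\subsection{The ruler digraph}

Fix $b,d,m\ge1$ and put $k=2^{m-1}$. The colors are the pairs
$c\in\{0,1\}\times\{1,\dots,d\}$, and the first coordinate is the
\emph{parity} of the color. Let $h_c\in\Gamma$ be the vectors given by
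Lemma~\ref{lem:bch}.

The \emph{rank} $\rho(\ell)$ of a level $\ell\in\mathbb Z/4k\mathbb Z$ is
the largest $r\le m-1$ such that $2^r$ divides $\ell$. The vertices are the
pairs
\[
 (\ell,\sigma),\qquad\ell\in\mathbb Z/4k\mathbb Z,\quad
 \sigma=(\sigma_0,\dots,\sigma_{m-1})\in\Gamma^m.
\]
For each color $c$ with the parity of $\ell$, there is an edge of color $c$
from $(\ell,\sigma)$ to $(\ell+1,\sigma')$, where $\sigma'$ is obtained by
adding $h_c$ to the register $\sigma_{\rho(\ell)}$. We call $\ell$ the
level of this edge and $\rho(\ell)$ its rank.

Every vertex has indegree and outdegree $d$. The $h_c$ are distinct and
there are at least four levels, so the underlying graph is simple. The
incoming and outgoing colors at a vertex have opposite parities, so all
$2d$ edges at a vertex have distinct colors. The number of vertices is at
most
\begin{equation}\label{eq:size}
 2^{m+1}(4d)^{bm}\le(16d)^{bm}.
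\end{equation}

\begin{proposition}\label{prop:ruler}
The ruler digraph has no rainbow $(b,k)$-cycle.
\end{proposition}
\begin{proof}
Take a $(b,k)$-cycle, and let $r$ be the largest rank of any of its edges.
We claim that each segment has at most one edge of rank $r$. The edges of a
segment occupy at most $k$ consecutive levels. If $r=m-1$, the levels of
rank $r$ are the multiples of $k$, so at most one of them occurs. If
$r<m-1$, they are the odd multiples of $2^r$. Between two of those lies a
multiple of $2^{r+1}$, whose rank exceeds $r$. This proves the claim.

The cycle therefore has between $1$ and $2b$ edges of rank $r$. Only these
edges change the register $\sigma_r$. Since $\Gamma$ has characteristic
two, an edge of color $c$ adds $h_c$ in whichever direction it is
traversed. The register returns to its initial value, so these vectors sum
to zero. By Lemma~\ref{lem:bch}, two of the edges have the same color.
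\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fixed}]
Put $d=\lfloor n^{1/(bm)}/16\rfloor$. If $d=0$ there is nothing to prove.
Otherwise apply \eqref{eq:size} and Proposition~\ref{prop:ruler}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:free}]
Let $j=\lfloor\sqrt L\rfloor-3\ge0$. Take $d=2^j$ and $m=j+2$, so that
$k=2d$. There are only $2d$ colors, so every rainbow cycle has at most $k$
edges. A rainbow cycle with at most $b$ sources would thus be a
$(b,k)$-cycle, and Proposition~\ref{prop:ruler} excludes it. By
\eqref{eq:size}, the number of vertices is at most
\[
 2^{j+3+b(j+2)^2}\le2^{b(j+3)^2}\le n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sources}]
Put $b=\lceil C\log n/(\log d)^2\rceil$, where $C$ depends only on
$\varepsilon$. For large $n$ we have $b\le\log n$, and hence
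$2\log b\le\frac2{2+\varepsilon}\log d$. The proof of the upper bound in
Theorem~\ref{thm:free} did not use $L\ge9$, so
\[
 \log d_{b,\infty}(n)\le
 \Bigl(\frac2{\sqrt C}+\frac2{2+\varepsilon}\Bigr)\log d+2.
\]
This is less than $\log d$ when $C$ and then $n$ are large. For the
converse, the assumption on $b$ gives $\sqrt L-4\ge\log d$, and the lower
bound of Theorem~\ref{thm:free} applies.
\end{proof}

\subsection{The Eulerian hypothesis}

Large outdegree alone does not give the upper bounds.

\begin{proposition}
For every $d\ge1$ there is a properly colored digraph on at most $4d^6$
vertices, with every outdegree equal to $d$, that has no rainbow cycle with
at most one source.
\end{proposition}
\begin{proof}
Use $q=2d^3+2$ levels arranged cyclically. Even levels have a vertex for
each pair $(x,y)\in\{1,\dots,d\}^2$, and odd levels have a vertex for each
triple $(x,y,z)$. Between consecutive levels, include the edges
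\[
 (x,y)\to(x,y,z)\ \text{ with color }z,\qquad
 (x,y,z)\to(z,w)\ \text{ with color }(x,y,w).
\]
This coloring is proper and uses fewer than $q$ colors, so no directed
cycle is rainbow.

A cycle with one source consists of two directed paths with the same ends.
If it is rainbow, both paths are shorter than $q$, so their lengths are
equal. The common length is at least two because there are no parallel
edges. The paths end at a pair $(z,w)$, since triples have indegree one.
Both of their penultimate edges then have color $z$, a contradiction.
\end{proof}

\section{Permutations and groups}\label{sec:perm}

The factor $t^2$ in Proposition~\ref{prop:halve} counts pairs of steps.
When the colors are permutations, the spread lemma replaces it by
$O(t\log d)$.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
For (2), take the digraph from the lower bound of Theorem~\ref{thm:free}
with $b=1$, and merge the colors $(0,i)$ and $(1,i)$ for each $i$. Every
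merged color is a permutation of the vertices. By
Lemma~\ref{lem:extract}, a collision would give a cycle with at most one
source that is rainbow after merging, and hence also before.

For (1), suppose there is no collision with words of equal length. We may
assume $d\ge2$. Put $r=\lfloor d/2\rfloor$ and $R=K\log(2d)$, with $K$ as
in Theorem~\ref{thm:spread}. For $0\le t\le r$ define
\[
 q_t=\max_{A,x,v}\ \Pr[xw=v].
\]
The maximum is over points $x,v$ and alphabets $A\subseteq\{1,\dots,d\}$ of
size $r+t$. The word $w$ is uniform among words of length $t$ over $A$ with
no repeated letter. Clearly $q_0=1$ and $q_t\ge1/n$.

Condition on all letters outside an interval of $t'$ positions. The
remaining word is uniform over an alphabet of size $r+t'$. Because the
letters act as permutations, $xw=v$ holds exactly when this word sends one
specified point to another. The conditional probability of $xw=v$ is
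therefore at most $q_{t'}$. In particular, $q_t$ is nonincreasing.

Let $t\ge1$ and fix $A,x,v$ attaining $q_t$. Conditioned on $xw=v$, the set
of letters of $w$ has no two disjoint sets in its support. By
Theorem~\ref{thm:spread}, there is a set $S$ of size $s\ge1$ with
\[
 \Pr[\text{$w$ contains all of $S$, and }xw=v]>R^{-s}q_t.
\]
The word contains all of $S$ with probability at most $(t/r)^s$. Once the
positions of those letters are fixed, some interval of at least
$\lfloor t/(s+1)\rfloor$ positions avoids them. The conditioning argument
gives
\begin{equation}\label{eq:spreadrec}
 q_t\le(Rt/r)^s\,q_{\lfloor t/(s+1)\rfloor}.
\end{equation}

Let $m$ be the largest integer with $2^m\le r/R$. If $m\le0$, then $d$ is
bounded and we are done. Otherwise, for $0\le j<m$, put $u_j=q_{2^j}$ and
$\theta_j=2^jR/r\le\frac12$, and put $u_{-1}=1$. Apply
\eqref{eq:spreadrec} at $t=2^j$ and let $e=\lceil\log(s+1)\rceil$. Then
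$1\le e\le j+1$ and $u_j\le\theta_j^su_{j-e}$. Also
$s\ge2^{e-1}\ge\max\{e,\binom e2\}$, so
\[
 \theta_j^s\le\theta_j^e\,2^{e-s}
 \le\theta_j^e\,2^{e-\binom e2}
 =\prod_{i=0}^{e-1}2\theta_{j-i}.
\]
Induction gives $u_j\le\prod_{i=0}^j2\theta_i$. Since
$2\theta_i\le2^{i+1-m}$,
\[
 \frac1n\le u_{m-1}\le2^{-\binom m2}.
\]
Thus $m\le1+\sqrt{2\log n}$ and $r<2^{m+1}R\le4R\,2^{\sqrt{2\log n}}$. It
follows that $\log d=O(\sqrt{\log n})$. Hence $R=O(\sqrt{\log n})$, which
is the stated bound. For the statement about groups, let the group act on
itself by right multiplication.
\end{proof}

\section{Discussion and open questions}

\paragraph{Cayley digraphs.}
The ruler construction uses an action on few points, but the group
generated by its permutations can be much larger. It therefore gives no
comparable lower bound for \eqref{eq:products}. Does every set of
$(\log n)^{O(1)}$ elements in a group of order $n$ contain a solution?
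Theorem~\ref{thm:perm} shows that a proof would have to use more than the
fact that the generators act as permutations.

\paragraph{The constant in the exponent.}
For one source, the ratio $\log d_{1,\infty}(n)/\sqrt{\log n}$ lies
asymptotically between $1$ and $2$. For permutations the upper bound
improves to $\sqrt2$. We do not know either limit.

\paragraph{Other lengths.}
If $2^{m-1}<k<2^m$, monotonicity places the exponent of $d_{b,k}(n)$
between $1/(b(m+1))$ and $1/(bm)$. We have not determined it for these $k$.

\paragraph{Small degrees.}
Corollary~\ref{cor:sources} needs degree $(\log n)^{2+\varepsilon}$. It
would be interesting to know whether degree $(\log n)^{1+\varepsilon}$
already forces a rainbow cycle with $O(\log n/(\log\log n)^2)$ sources.

\end{document}
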